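\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,url}

\newcommand{\gkat}{\mathtt{GKAT}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\sem}[1]{\llbracket{#1}\rrbracket}
\newcommand{\fu}{\diamond}
\newcommand{\then}{\triangleright}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqz}{\equiv_0}
\newcommand{\eqt}{\equiv_{\mathrm t}}
\newcommand{\eql}{\equiv_{\mathrm l}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\bycase}[1]{\langle\,#1\,\rangle_\alpha}

\begin{document}
\title{Well-founded proofs for Guarded Kleene Algebra with Tests: equivalence versus inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Well-founded proofs for GKAT}
\institute{}
\maketitle

\begin{abstract}
Rooduijn, Kozen and Silva gave a complete cyclic proof system for Guarded Kleene Algebra with Tests ($\gkat$), and asked whether its cycles can be traded for a least fixed point rule. We obtain opposite results for equivalence and for inclusion. For equivalence we give a complete well-founded system with finitely many rules, in the syntax of $\gkat$. It replaces the infinite scheme of uniqueness rules by a single cancellation rule. For inclusion we answer the question negatively. The least fixed point rule is incomplete, and remains so after adding all valid equations, finitely many further axioms, and a fixed point rule for systems with a bounded number of unknowns.
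\end{abstract}

\section{Introduction}
Guarded Kleene Algebra with Tests ($\gkat$) is the theory of uninterpreted programs built from sequencing, conditionals and while loops~\cite{KT08,Smolka20}. Its equations are easy to decide, but have proved hard to axiomatise. The obstacle is that a system of recursive equations need not have a solution among the expressions, so that unknowns cannot be eliminated one at a time as in Kleene Algebra.

Smolka et al.~\cite{Smolka20} proposed a finite list of axioms, together with a rule saying that a productive equation in one unknown has a unique solution. To prove completeness for the language model they added the \emph{uniqueness axiom}, an infinite scheme with one such rule for every number of unknowns. Schmid et al.~\cite{SKKS21} used the same scheme for the finer tree model. The scheme is known to be unnecessary for the skip-free fragment~\cite{KSS23}. It can also be condensed into one rule if the language is extended with non-local control flow such as \texttt{goto}~\cite{CFGKAT}. For full $\gkat$ in its own syntax we know of no earlier finite complete system; see~\cite{Kappe25} for a survey and~\cite{Thesis26} for recent work towards one.

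Rooduijn, Kozen and Silva~\cite{RKS24} avoid the scheme by giving up well-foundedness. Their main theorem says that a cyclic sequent calculus is sound and complete for language inclusion. They ask whether its proofs can be translated into well-founded ones, using the axioms of $\gkat$ in inequational logic and the rule
\begin{equation}
\tag{$\mathsf{lfp}$}
eg +_b f \leq g \quad\Longrightarrow\quad e^{(b)} f \leq g .
\end{equation}
For Kleene Algebra such a translation exists~\cite{DDP18}. The completeness of this inequational system is also listed as open in~\cite{Kappe25}.

In this paper we strengthen their completeness theorem for equations, by removing the cycles while keeping the set of rules finite. We then show that the strengthening they proposed for inequalities is false.

\subsubsection{Outline}
Section~\ref{sec:prelim} recalls $\gkat$ and its two models. Section~\ref{sec:system} presents our equational system and Section~\ref{sec:sound} proves it sound. Section~\ref{sec:solv} constructs solutions of minimal automata, from which Section~\ref{sec:compl} derives completeness. Section~\ref{sec:incl} treats inclusion.

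\subsubsection{Our contributions}
\begin{itemize}
\item A finite axiomatisation (Theorem~\ref{thm:compl}). In the tree model the uniqueness axiom can be replaced by the rule
\begin{equation}
\tag{C}
e \cdot 0 = f \cdot 0 \ \text{ and } \ e \cdot q \cdot 0 = f \cdot q \cdot 0 \quad\Longrightarrow\quad e = f,
\end{equation}
where $q$ is a fixed primitive program. Adding $e \cdot 0 = 0$ in a second stage gives completeness for the language model. No fresh symbols are used.
\item Completeness of the existing finite axioms, without (C), for all tree equations of the form $e \cdot 0 = f \cdot 0$ (Corollary~\ref{cor:dead}). We do not settle whether (C) can always be omitted.
\item Incompleteness for inclusion (Theorem~\ref{thm:incompl} and Corollary~\ref{cor:lfp}). For every $k$, some inclusion with a cyclic proof cannot be derived by fixed point reasoning with $k$ unknowns, even from all valid equations. Two primitive tests and one primitive program suffice.
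\end{itemize}
The plan of proving completeness by solving the minimal automaton is due to Grabmayer and Fokkink~\cite{GF20}. Their proof, and Grabmayer's extension of it~\cite{Grabmayer22}, shrink an automaton while preserving its loop structure. We instead glue together solutions of overlapping parts of the minimal automaton. A separation of cyclic from inductive proofs in first-order logic was given by Berardi and Tatsuta~\cite{BT17}, by different methods.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Syntax}
Fix a finite set $T$ of primitive tests and a non-empty set $\Sigma$ of primitive programs. \emph{Tests} $b, c$ are Boolean combinations of primitive tests. We take them up to Boolean equivalence, so a test is a subset of the set $\At$ of \emph{atoms} $\alpha$ of the free Boolean algebra on $T$. \emph{Expressions} are given by
\[
e, f ::= b \mid p \mid e \cdot f \mid e +_b f \mid e^{(b)} \qquad (p \in \Sigma).
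\]
Here $e +_b f$ is the conditional and $e^{(b)}$ is the while loop. The product of two tests is identified with their conjunction. The test $E(e)$ collects the atoms on which $e$ accepts immediately:
\begin{gather*}
E(b) = b, \qquad E(p) = 0, \qquad E(ef) = E(e)E(f), \\
E(e +_b f) = bE(e) \lor \overline b E(f), \qquad E(e^{(b)}) = \overline b.
\end{gather*}
We call $e$ \emph{productive} if $E(e) = 0$, and \emph{proper} if all loop bodies in $e$ are productive.

\subsection{Semantics}
A \emph{language} is a set of guarded strings $\alpha_0 p_1 \alpha_1 \cdots p_n \alpha_n$. Write $L \fu K$ for $\{x \alpha y : x\alpha \in L,\ \alpha y \in K\}$. In the \emph{language model}, $\sem b$ is the set of atoms below $b$, $\sem p = \{\alpha p \beta : \alpha, \beta \in \At\}$, $\sem{ef} = \sem e \fu \sem f$, and
\[
\sem{e +_b f} = \sem{be} \cup \sem{\overline b f}, \qquad
\sem{e^{(b)}} = \bigcup_{n \geq 0} \sem{(be)^n \overline b}.
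\]
An equation or inequality is \emph{valid} if it holds in this model, with $\leq$ read as inclusion. Validity is preserved by substitution~\cite{KS96}.

The language $K$ of an expression is deterministic~\cite{Smolka20}, so it has exactly one \emph{outcome} $K(\alpha)$ at each atom. The outcome is $1$ if $\alpha \in K$. It is $(p, L)$ if $L = \{x : \alpha p x \in K\}$ is non-empty. It is $0$ if no string of $K$ starts with $\alpha$.

The \emph{tree model}~\cite{SKKS21} also records runs that fail or diverge. A tree $K$, possibly of infinite depth, assigns to each atom an outcome $K(\alpha)$, which is $0$, $1$, or a pair $(p, L)$ with $L$ a tree. The tree of an expression is the unfolding of its execution, and its language consists of the paths that end in $1$. The tree of $ef$ arises from that of $e$ by replacing each outcome $1$ at an atom $\alpha$ with the outcome of $f$ at $\alpha$.

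Most of our arguments work in either model. A \emph{behaviour} is the denotation of an expression in the model under consideration. If $K$ is a behaviour and $K(\alpha) = (p, L)$, then $L$ is a behaviour too, denoted by a Brzozowski derivative~\cite{Smolka20,SKKS21}. We write $\one$ for the behaviour of $1$. If $K$ is the behaviour of $g$, we write $e \then K$ for that of $eg$. The following is immediate from the definitions.

\begin{lemma}
\label{lem:outcomes}
In both models $(ef) \then K = e \then (f \then K)$. For $\alpha \leq b$ and $\beta \leq \overline b$, and with $K' = e^{(b)} \then K$, we have
\begin{align*}
(b \then K)(\alpha) &= K(\alpha), & (b \then K)(\beta) &= 0, \\
((e +_b f) \then K)(\alpha) &= (e \then K)(\alpha), & ((e +_b f) \then K)(\beta) &= (f \then K)(\beta), \\
K'(\alpha) &= (e \then K')(\alpha), & K'(\beta) &= K(\beta).
\end{align*}
Every outcome of $p \then K$ is $(p, K)$, except that $p \then \emptyset = \emptyset$ in the language model.
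\end{lemma}

\section{The equational proof system}
\label{sec:system}
Fix some $q \in \Sigma$. Figure~\ref{fig:rules} lists the finite axioms of~\cite{Smolka20}, followed by our cancellation rule. The program $q$ may occur in $e$ and $f$.

\begin{figure}[ht]
\[
\begin{array}{ll@{\qquad}ll}
\text{U1} & e +_b e = e & \text{S1} & (ef)g = e(fg) \\
\text{U2} & e +_b f = f +_{\overline b} e & \text{S2} & 0e = 0 \\
\text{U3} & (e +_b f) +_c g = e +_{bc} (f +_c g) & \text{S3} & e0 = 0 \\
\text{U4} & e +_b f = be +_b f & \text{S4} & 1e = e \\
\text{U5} & eg +_b fg = (e +_b f)g & \text{S5} & e1 = e \\
\text{W1} & e^{(b)} = e e^{(b)} +_b 1 & \text{W2} & (e +_c 1)^{(b)} = (ce)^{(b)} \\[4pt]
\text{W3} & \multicolumn{3}{l}{g = eg +_b f \ \Longrightarrow\ g = e^{(b)} f, \quad \text{for productive } e} \\
\text{C} & \multicolumn{3}{l}{e0 = f0 \text{ and } eq0 = fq0 \ \Longrightarrow\ e = f}
\end{array}
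\]
\caption{The axioms and rules.}
\label{fig:rules}
\end{figure}

\begin{definition}[Provability]
We define three congruences on expressions.
\begin{itemize}
\item $\eqz$ is the least one closed under Figure~\ref{fig:rules} without S3 and C.
\item $\eqt$ is the least one closed under Figure~\ref{fig:rules} without S3.
\item $\eql$ is the least one that contains $\eqt$ and is closed under Figure~\ref{fig:rules} without~C.
\end{itemize}
\end{definition}
The congruence $\eqz$ is that of~\cite{SKKS21}. A proof of $e \eql f$ is an ordinary finite derivation from Figure~\ref{fig:rules} in which S3 is not used to derive a premiss of C. This restriction is necessary, because S3 makes both premisses of C trivial.

We need some standard facts, which we prove to confirm that they do not depend on S3.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(i)] $\alpha(e +_b f) \eqz \alpha e$ if $\alpha \leq b$, and $\alpha(e +_b f) \eqz \alpha f$ otherwise.
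\item[(ii)] If $\alpha e \eqz \alpha f$ for every atom $\alpha$, then $e \eqz f$.
\item[(iii)] Every expression is $\eqz$-equivalent to a proper one with the same occurrences of primitive programs.
\end{enumerate}
\end{lemma}
\begin{proof}
By U2 and U4 we have $e +_b f \eqz be +_b \overline b f$. Hence $be \eqz be +_b be \eqz be +_b 0 \eqz e +_b 0$. With U3 this gives
\[
b(e +_b f) \eqz (e +_b f) +_b 0 \eqz e +_b (f +_b 0) \eqz e +_b \overline b b f \eqz be,
\]
and (i) follows using U2. For disjoint tests $b$ and $c$ we have $(b \lor c)e \eqz (b \lor c)e +_b (b \lor c)e \eqz be +_b ce$. So (ii) follows by adding one atom at a time.

For (iii), induction on $e$ shows that $\alpha \leq E(e)$ implies $\alpha e \eqz \alpha$. Put $c = \overline{E(e)}$. Then $e \eqz e +_c 1$ by (i) and (ii), so $e^{(b)} \eqz (ce)^{(b)}$ by W2, and $ce$ is productive. \qed
\end{proof}

Given an expression $e_\alpha$ for each of the atoms $\alpha_1, \ldots, \alpha_m$, we write
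\[
\bycase{e_\alpha} := e_{\alpha_1} +_{\alpha_1} (e_{\alpha_2} +_{\alpha_2} \cdots (e_{\alpha_m} +_{\alpha_m} 0)).
\]
By Lemma~\ref{lem:basic}, this is up to $\eqz$ the only $g$ with $\alpha g \eqz \alpha e_\alpha$ for all $\alpha$. We say that an equation holds \emph{atomwise} when it is checked using items (i) and (ii).

\section{Soundness}
\label{sec:sound}
\begin{theorem}[Soundness]
\label{thm:sound}
If $e \eqt f$, then $e$ and $f$ have the same tree. If $e \eql f$, then $\sem e = \sem f$.
\end{theorem}
\begin{proof}
All of Figure~\ref{fig:rules} except C holds in the language model~\cite{Smolka20}, and all of it except S3 and C holds in the tree model~\cite{SKKS21}. Since the tree determines the language, it remains to check C for trees.

The tree of $e0$ is that of $e$ with every outcome $1$ changed to $0$. So the first premiss says that the trees of $e$ and $f$ agree, except that one may have outcome $1$ where the other has $0$. At such a place one of $eq0$ and $fq0$ would execute $q$ and the other would not. The second premiss excludes this. \qed
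\end{proof}

\section{Solvability}
\label{sec:solv}
In this section we work in either model and reason only with $\eqz$. A \emph{node} is a pair $x = (p_x, K_x)$ of a primitive program and a behaviour, where $K_x \neq \emptyset$ in the language model. Thus every outcome of a behaviour is $0$, $1$ or a node. Nodes are semantic objects, so a set of nodes is a part of a minimal automaton.

An expression $d$ is \emph{dead} if $dg \eqz d$ for all $g$. The expression $0$ is dead, and $ed$ is dead whenever $d$ is. A dead expression never returns control, so it can be executed deep inside a nest of loops without first leaving them. This is the idea behind the following lemma.

\begin{lemma}[Uniqueness]
\label{lem:unique}
Let $Z$ be a set of nodes. For $x \in Z$ and $\alpha$ with $K_x(\alpha) \notin Z$, let $d_{x,\alpha}$ be dead. Up to $\eqz$, at most one map $s$ from $Z$ to expressions satisfies
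\[
s(x) \eqz p_x \cdot \bycase{s(K_x(\alpha)) \text{ if } K_x(\alpha) \in Z;\ d_{x,\alpha} \text{ otherwise}} \qquad (x \in Z).
\]
\end{lemma}
\begin{proof}
Put $c_x := p_x \cdot \bycase{1 \text{ if } K_x(\alpha) \in Z;\ d_{x,\alpha} \text{ otherwise}}$. For a proper $e$ and a behaviour $K$, define an expression $e[K]$ by
\begin{gather*}
b[K] := b, \qquad p[K] := c_{(p,K)} \text{ if } (p,K) \in Z, \qquad p[K] := 0 \text{ otherwise}, \\
(ef)[K] := e[f \then K] \cdot f[K], \qquad (e +_b f)[K] := e[K] +_b f[K], \\
e^{(b)}[K] := (e[e^{(b)} \then K])^{(b)}.
\end{gather*}
Note that $E(e[K]) = E(e)$. Now let $s$ satisfy the equations, and put
\[
S(K) := \bycase{s(K(\alpha)) \text{ if } K(\alpha) \in Z;\ 0 \text{ otherwise}}.
\]
Since the $d_{x,\alpha}$ are dead, an atomwise comparison of the factors following $p_x$ gives $s(x) \eqz c_x \cdot S(K_x)$. We claim that, for all proper $e$ and all behaviours $K$,
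\[
S(e \then K) \eqz e[K] \cdot S(K).
\]
We use induction on $e$ and Lemma~\ref{lem:outcomes}. The cases $b$ and $e +_b f$ hold atomwise, and the case $ef$ uses the induction hypothesis twice. If $(p,K) \in Z$, then $S(p \then K) \eqz s(p,K) \eqz c_{(p,K)} S(K)$. Otherwise both sides of the claim for $p$ are equivalent to $0$. For a loop, put $K' = e^{(b)} \then K$. Then
\[
S(K') \eqz S(e \then K') +_b S(K) \eqz e[K'] \cdot S(K') +_b S(K).
\]
As $e[K']$ is productive, W3 finishes the proof of the claim.

For $x \in Z$, choose a proper $e$ with $K_x = e \then \one$. Since $S(\one) \eqz 0$, we obtain $s(x) \eqz c_x \cdot e[\one] \cdot 0$. The right-hand side does not depend on $s$. \qed
\end{proof}

We turn to the existence of solutions. Given a map $s$ from a set $X$ of nodes to expressions, an expression $d$, and a behaviour $K$, put
\[
[K]_{s,d} := \bycase{s(K(\alpha)) \text{ if } K(\alpha) \in X;\ 0 \text{ if } K(\alpha) = 0;\ d \text{ otherwise}}.
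\]

\begin{definition}[Solvability]
The map $s$ \emph{solves $X$ with exit $d$} if $s(x) \eqz p_x [K_x]_{s,d}$ for all $x \in X$. The set $X$ is \emph{solvable} if there are expressions $t_x$ such that, for every dead $d$, the map $x \mapsto t_x d$ solves $X$ with exit $d$. The set $X$ \emph{leaves through} a behaviour $K$ if $K_x(\alpha) \in X \cup \{0, K(\alpha)\}$ for all $x \in X$ and $\alpha \in \At$.
\end{definition}

The next lemma is the main step. The two sets in it may overlap, and each may lead into the other.

\begin{lemma}[Gluing]
\label{lem:glue}
Let $U$ and $Y$ be solvable sets that leave through $K$ and $K'$, respectively. Suppose that $K'(\alpha) \in U \cup \{0, K(\alpha)\}$ for all $\alpha$. Then $U \cup Y$ is solvable and leaves through $K$.
\end{lemma}
\begin{proof}
The second assertion is clear. Let $(u_x)$ and $(y_x)$ witness the solvability of $U$ and $Y$. Let $h$ be the test $\{\alpha : K(\alpha) \in Y \setminus U\}$, and put
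\begin{align*}
g &:= \bycase{y_{K(\alpha)} \text{ if } \alpha \leq h;\ 0 \text{ otherwise}}, \\
g' &:= \bycase{u_{K'(\alpha)} \text{ if } K'(\alpha) \in U;\ 1 \text{ otherwise}}, \qquad \ell := (g g')^{(h)}.
\end{align*}
Our witnesses are $t_x := u_x \ell$ for $x \in U$, and $t_x := y_x g' \ell$ for $x \in Y \setminus U$.

Let $d$ be dead. Then $r := \ell d$ and $r' := g' r$ are dead. So $s_U(x) := u_x r$ solves $U$ with exit $r$, and $s_Y(x) := y_x r'$ solves $Y$ with exit $r'$. By W1 and U5 we have $r \eqz g r' +_h d$. Therefore
\begin{align}
\alpha r &\eqz \alpha\, s_Y(K(\alpha)) \ \text{ if } \alpha \leq h, & \alpha r &\eqz \alpha d \ \text{ otherwise}; \label{eq:r} \\
\alpha r' &\eqz \alpha\, s_U(K'(\alpha)) \ \text{ if } K'(\alpha) \in U, & \alpha r' &\eqz \alpha r \ \text{ otherwise}. \label{eq:rp}
\end{align}
Let $Z := U \cap Y$. For an outcome $o \notin Z$, let $v(o)$ be $s_U(o)$ if $o \in U$, $s_Y(o)$ if $o \in Y$, $0$ if $o = 0$, and $d$ otherwise. Each $v(o)$ is dead. We claim that whenever $o = K_x(\alpha) \notin Z$,
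\begin{equation}
\label{eq:agree}
\alpha [K_x]_{s_U, r} \eqz \alpha\, v(o) \ \text{ if } x \in U, \qquad
\alpha [K_x]_{s_Y, r'} \eqz \alpha\, v(o) \ \text{ if } x \in Y.
\end{equation}
\begin{itemize}
\item Let $x \in U$. For $o \in U \cup \{0\}$ the claim holds by definition. Otherwise $o = K(\alpha)$ and the left-hand side is equivalent to $\alpha r$. Moreover $o \in Y$ exactly when $\alpha \leq h$, so (\ref{eq:r}) gives the claim.
\item Let $x \in Y$. For $o \in Y \cup \{0\}$ the claim holds by definition. Otherwise $o = K'(\alpha)$ and the left-hand side is equivalent to $\alpha r'$. If $o \in U$, use (\ref{eq:rp}). If not, then $o = K(\alpha)$ by the hypothesis on $K'$, and $\alpha \not\leq h$ since $o \notin Y$. Hence $\alpha r' \eqz \alpha r \eqz \alpha d$.
\end{itemize}
By (\ref{eq:agree}), the restrictions of $s_U$ and $s_Y$ to $Z$ both satisfy the equations of Lemma~\ref{lem:unique}, with $d_{x,\alpha} = v(K_x(\alpha))$. So they agree up to $\eqz$. Hence $s(x) := t_x d$ agrees with $s_U$ on $U$ and with $s_Y$ on $Y$. Using (\ref{eq:agree}) again, $[K_x]_{s,d}$ is atomwise equivalent to $[K_x]_{s_U,r}$ for $x \in U$, and to $[K_x]_{s_Y,r'}$ for $x \in Y$. Thus $s$ solves $U \cup Y$ with exit $d$. \qed
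\end{proof}

For a proper $e$, let $N(e,K)$ collect the nodes that belong to the occurrences of primitive programs in $e$, when $e$ is followed by $K$:
\begin{gather*}
N(b,K) := \emptyset, \qquad N(p,K) := \{(p,K)\}, \qquad N(e^{(b)},K) := N(e, e^{(b)} \then K), \\
N(ef,K) := N(e, f \then K) \cup N(f,K), \qquad N(e +_b f,K) := N(e,K) \cup N(f,K).
\end{gather*}
In the language model we make the exception $N(p,\emptyset) := \emptyset$.

\begin{proposition}
\label{prop:solvable}
Let $e$ be proper and let $K$ be a behaviour.
\begin{enumerate}
\item[(i)] $(e \then K)(\alpha)$ equals $K(\alpha)$ if $\alpha \leq E(e)$, and lies in $N(e,K) \cup \{0\}$ otherwise.
\item[(ii)] $N(e,K)$ is solvable and leaves through $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (i) follows from Lemma~\ref{lem:outcomes} by induction on $e$, using in the loop case that the body is productive. We prove (ii) by induction on $e$ as well. There is nothing to show for the empty set.
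\begin{itemize}
\item The set $\{x\}$ with $x = (p,K)$ leaves through $K$. Put $c := \{\alpha : K(\alpha) = x\}$, $c' := \{\alpha : K(\alpha) \neq 0\}$ and $t_x := p\, p^{(c)} c'$. For $s(x) = t_x d$ we have $p^{(c)} c' d \eqz s(x) +_c c' d \eqz [K]_{s,d}$, as required.
\item For $ef$, apply Lemma~\ref{lem:glue} to $U = N(f,K)$, $K' = f \then K$ and $Y = N(e,K')$. Its hypothesis on $K'$ holds by (i).
\item For $e +_b f$, apply Lemma~\ref{lem:glue} with $K' = K$.
\item For $e^{(b)}$, put $K' = e^{(b)} \then K$. The set in question is $N(e,K')$, which is solvable and leaves through $K'$ by induction. By (i) we have $K'(\alpha) \in N(e,K') \cup \{0, K(\alpha)\}$, so it also leaves through $K$. \qed
\end{itemize}
\end{proof}

\section{Completeness}
\label{sec:compl}
It remains to recover an expression from a solution of its nodes. This is the familiar argument that the automaton of an expression has only one solution (cf.~\cite{GF20,Thesis26}).

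\begin{lemma}
\label{lem:recover}
Let $\approx$ be $\eqz$ or $\eqt$ in the tree model, or $\eql$ in the language model. Suppose that $s(x) \approx p_x [K_x]_{s,d}$ for all $x \in X$. If $e$ is proper and $N(e,K) \subseteq X$, then $[e \then K]_{s,d} \approx e \cdot [K]_{s,d}$.
\end{lemma}
\begin{proof}
We use induction on $e$ and omit the subscripts. Tests and conditionals are handled atomwise, and products by two uses of the induction hypothesis. If $(p,K)$ is a node, then $[p \then K] \approx s(p,K) \approx p [K]$. Otherwise we are in the language model with $K = \emptyset$, and the claim is $0 \eql p0$, an instance of S3. For $K' = e^{(b)} \then K$ we have $[K'] \approx [e \then K'] +_b [K] \approx e [K'] +_b [K]$, and W3 applies. \qed
\end{proof}

\begin{theorem}[Completeness]
\label{thm:compl}
If $e$ and $f$ have the same tree, then $e \eqt f$. If $\sem e = \sem f$, then $e \eql f$.
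\end{theorem}
\begin{proof}
Work in the relevant model, and let $\approx$ be $\eqt$ or $\eql$ accordingly. By Lemma~\ref{lem:basic} we may take $e$ and $f$ to be proper. The set $X := N(e,\one) \cup N(f,\one)$ equals $N(e +_1 f, \one)$, so it is solvable by Proposition~\ref{prop:solvable}. Let $t = (t_x)$ witness this, and write $td$ for the map $x \mapsto t_x d$. For every dead $d$ and every $x \in X$,
\[
t_x \cdot d \ \eqz\ p_x [K_x]_{td,\,d} \ \eqz\ p_x [K_x]_{t,1} \cdot d,
\]
where the second step compares the factors following $p_x$ atomwise. The choices $d = 0$ and $d = q0$ give the two premisses of C. Hence $t_x \eqt p_x [K_x]_{t,1}$.

Now Lemma~\ref{lem:recover} applies to $t$ with exit $1$. Since $[\one]_{t,1} \eqz 1$ and $e \then \one = f \then \one$, we conclude that $e \approx [e \then \one]_{t,1} = [f \then \one]_{t,1} \approx f$. \qed
\end{proof}

\begin{corollary}
\label{cor:dead}
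If $e0$ and $f0$ have the same tree, then $e0 \eqz f0$.
\end{corollary}
\begin{proof}
Take $e$ and $f$ proper, and choose $X$ and $t$ as above for $e0$ and $f0$. The map $s = t0$ solves $X$ with exit $0$, and $[\one]_{s,0} \eqz 0$. By Lemma~\ref{lem:recover} for $\eqz$, we have $e0 \eqz [(e0) \then \one]_{s,0} = [(f0) \then \one]_{s,0} \eqz f0$. \qed
\end{proof}

\section{Incompleteness for inclusion}
\label{sec:incl}
From now on we work in the language model.

\subsection{The systems $\I_k$}
A \emph{system with $k$ unknowns} $x_1, \ldots, x_k$ consists of terms $t_{i,\alpha}$, for $1 \leq i \leq k$ and $\alpha \in \At$. Each term is either an expression or of the form $e \cdot x_j$ with $e$ productive. For expressions $\vec g = (g_1, \ldots, g_k)$, let $t_i(\vec g)$ be $\bycase{t_{i,\alpha}}$ with each $x_j$ replaced by $g_j$. Up to valid equations, this covers the systems that appear in the uniqueness axiom.

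\begin{definition}
Let $k \geq 1$. The axioms of $\I_k$ are $0 \leq e$, and $e \leq f$ whenever $\sem e = \sem f$. Its rules are transitivity, monotonicity of $\cdot$ and $+_b$, and, for every system with at most $k$ unknowns,
\begin{equation}
\tag{$\mathsf{fix}_k$}
f_i \leq t_i(\vec f) \text{ and } t_i(\vec g) \leq g_i \text{ for all } i \quad\Longrightarrow\quad f_j \leq g_j.
\end{equation}
\end{definition}
The rule $\mathsf{fix}_k$ preserves validity, by induction on the length of guarded strings. The next proposition shows how much these systems contain.

\begin{proposition}
\label{prop:strength}
\begin{enumerate}
\item[(i)] The rule $\mathsf{lfp}$ and the monotonicity of loops are derivable in $\I_1$.
\item[(ii)] For every valid $u \leq v$ there is a $k$ such that $\I_k$ derives all substitution instances of $u \leq v$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Put $c = \overline{E(e)}$ and $t(x) = ce \cdot x +_b f$. The equation $e^{(b)} f = t(e^{(b)} f)$ is valid. From $c = 1 +_c 0 \leq 1 +_c 1 = 1$ we derive $ce \leq e$. So the premiss of $\mathsf{lfp}$ gives $t(g) \leq g$, and $\mathsf{fix}_1$ gives its conclusion. If $e \leq f$, then $e f^{(b)} +_b 1 \leq f^{(b)}$, and so $e^{(b)} \leq f^{(b)}$ by $\mathsf{lfp}$.

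(ii) Let $m$ be the number of occurrences of primitive programs in $u$ and $v$. We take $k = (m+2)^2$. Up to valid equations, a substitution $\sigma$ can be carried out in two steps. First substitute for the tests, and replace each $p$ by $p +_{c} 1$, where $c = \overline{E(\sigma p)}$. Then replace each $p$ by the productive expression $c \cdot \sigma p$. The first step preserves validity and $m$. So we may assume that $\sigma$ only replaces primitive programs by productive expressions. We may also assume that $u$ and $v$ are proper.

Let $\mathcal B$ consist of $\sem u$, $\sem v$ and the $K_x$ for $x \in N(u,\one) \cup N(v,\one)$. It has at most $m+2$ members, and by Proposition~\ref{prop:solvable} every language occurring in an outcome of a member is again a member. Take an unknown for each pair $K \subseteq L$ in $\mathcal B$. If $K(\alpha) \in \{0,1\}$, let $t_{(K,L),\alpha} := K(\alpha)$. If $K(\alpha) = (p,K')$, then $L(\alpha) = (p,L')$ with $K' \subseteq L'$, and we let $t_{(K,L),\alpha} := p \cdot x_{(K',L')}$.

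Let $f_{(K,L)}$ denote $K$ and let $g_{(K,L)}$ denote $L$. Each equation $f_i = t_i(\vec f)$ is valid. Each $t_i(\vec g)$ becomes equivalent to $g_i$ when some entries $0$ are replaced by other expressions. So the premisses of $\mathsf{fix}_k$ follow from the axioms by monotonicity and transitivity. The resulting derivation of $u \leq v$ remains a derivation after applying $\sigma$, since the coefficients stay productive. \qed
\end{proof}

\subsection{A limit on expressiveness}
Assume that $|T| \geq 2$. Fix $p \in \Sigma$ and four distinct atoms $a_0, a_1, a_2, \omega$. We call the members of $A := \{a_0,a_1,a_2\}$ \emph{letters}, and put $B := \{a_0,a_1\}$. For a word $w = w_1 \cdots w_m \in A^*$, the \emph{residual} of a language $L$ is
\[
L/w := \{x : w_1 p \cdots w_m p\, x \in L\}.
\]
Residuals of behaviours are behaviours. Let $C$ be a behaviour and $a$ a letter. If $a \in C$, then $C/a = \emptyset$ and $(C \fu K)/a = K/a$. Otherwise $(C \fu K)/a = (C/a) \fu K$. By induction, for every word $w$ one of the following holds for all languages $K$ at once.
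\begin{enumerate}
\item[(R1)] $C/w \neq \emptyset$ and $(C \fu K)/w = (C/w) \fu K$.
\item[(R2)] $C/w = \emptyset$ and $(C \fu K)/w = K/av$, where $w = uav$ and $a \in C/u$.
\item[(R3)] $C/w = \emptyset$ and $(C \fu K)/w = \emptyset$.
\end{enumerate}
In (R2), the word $ua$ is the shortest prefix of $w$ at which the residual of $C$ is empty. If $C$ is the language of a productive expression, then $u$ is non-empty.

For $v \in B^*$, let $\pi(v) \in \mathbb Z_2^2$ record the parities of the numbers of $a_0$'s and $a_1$'s. A language $L$ \emph{counts} if $L/v = L/v'$ implies $\pi(v) = \pi(v')$, for all $v, v' \in B^*$. Such a language is non-empty, and its residuals along $B^*$ count too. The next lemma is in the tradition of the inexpressibility results of~\cite{KT08,SKKS21}.

\begin{lemma}
\label{lem:count}
No behaviour counts.
\end{lemma}
\begin{proof}
We show the following by induction on a proper $e$. There are no language $K$ and infinite word $\xi$ over $B$ such that $(\sem e/v) \fu K$ counts for all sufficiently long prefixes $v$ of $\xi$. The lemma is the case $K = \At$.

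Suppose that $K$ and $\xi$ exist. Then $\sem e/v \neq \emptyset$ for all prefixes $v$ of $\xi$, so $e$ is neither a test nor a primitive program. If $e = e_1 +_b e_2$, the first letter of $\xi$ selects a branch for which the induction hypothesis fails. Let $e = e_1 e_2$. If $\sem{e_1}/v \neq \emptyset$ for all prefixes $v$, then by (R1) the hypothesis fails for $e_1$ and $\sem{e_2} \fu K$. Otherwise, by (R2), it fails for $e_2$ and a suffix of $\xi$.

Finally let $e = f^{(b)}$. Put $C := \sem f$, $K' := \sem e \fu K$, and $Q_a := K'/a$ for $a \in B$. If $a \leq b$, then $Q_a = (C/a) \fu K'$, since $f$ is productive. For each non-empty prefix $v$ of $\xi$ we have $\sem e/v = (C/u) \fu \sem e$, where $u$ is the part of $v$ read in the current iteration of the loop. When a letter is appended to $v$, either it is appended to $u$, or it lies below $b$ and replaces $u$. By the induction hypothesis for $f$ and $K'$, the second case occurs infinitely often. Hence $Q_a$ counts for some $a \in B$ with $a \leq b$.

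Now take any infinite word $\zeta$ over $B$. If $C/av$ were non-empty for all prefixes $v$ of $\zeta$, then each $(C/av) \fu K' = Q_a/v$ would count, against the induction hypothesis. So there is a shortest prefix $v$ with $C/av = \emptyset$, and it is non-empty. Since $Q_a/v \neq \emptyset$, (R2) gives $Q_a/v = Q_{z}$, where $z$ is the last letter of $v$.

Let $a'$ be the other letter of $B$. For $\zeta = a'a'a'\cdots$ we obtain $Q_a/(a')^i = Q_{a'}$ for some $i$. For $\zeta = aa'a'\cdots$ the prefix cannot be $a$, as $Q_a/a \neq Q_a$. So $Q_a/a(a')^j = Q_{a'}$ for some $j$. But $\pi((a')^i) \neq \pi(a(a')^j)$, contradicting the fact that $Q_a$ counts. \qed
\end{proof}

\subsection{A finer order on behaviours}
Fix $k \geq 1$, and put $n := 4k+4$ and $P := \{0, \ldots, n-1\}$. Let words act on $P$ from the right, through the involutions
\[
a_0 = (0\ 1), \quad a_1 = (2\ 3)(4\ 5)\cdots(n{-}2\ \ n{-}1), \quad a_2 = (1\ 2)(3\ 4)\cdots(n{-}3\ \ n{-}2).
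\]
The letters $a_1$ and $a_2$ fix $0$ and act transitively on the other points. Conjugating $a_0$ therefore gives every transposition $(0\ i)$, so every permutation of $P$ is induced by a word.

Think of a word as moving tokens along the path $0, 1, \ldots, n-1$. We will see that an expression can follow one token, but not two. Our counterexample will say that two tokens never meet. Define
\[
\supp(L) := \{i \in P : \omega \in L/w \text{ for some } w \in A^* \text{ with } i \cdot w = 0\}.
\]
This is monotone in $L$, and $\supp(L/w) \subseteq \supp(L) \cdot w$. We say that $L$ \emph{has rank $r$} if $|\supp(L/w)| = r$ for all $w \in A^*$. In that case $\supp(L/w) = \supp(L) \cdot w$, and all residuals of $L$ have rank $r$. Every language has a residual with a rank, namely one whose support has minimal size.

\begin{lemma}
\label{lem:rank}
If a behaviour has rank $r$, then $r \in \{0, 1, n-1, n\}$.
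\end{lemma}
\begin{proof}
Suppose that $L$ has rank $r$ with $2 \leq r \leq n-2$. Choose $w$ such that $S := \supp(L/w)$ contains $0$ and $2$, but not $1$ or $3$. For $v \in B^*$, the set $\supp(L/wv) = S \cdot v$ determines $\pi(v)$. So $L/w$ counts, contradicting Lemma~\ref{lem:count}. \qed
\end{proof}

\begin{definition}
A pair of behaviours $L \subseteq M$ is \emph{critical} if $L$ has rank $1$ and $M$ has rank $n-1$. For behaviours $L$ and $M$, we write $L \sqsubseteq M$ if $L \subseteq M$ and no pair $(L/w, M/w)$ is critical.
\end{definition}
Residuals of critical pairs are critical. The relation $\sqsubseteq$ is reflexive, has least element $\emptyset$, and is preserved by residuals. It is also transitive. Indeed, suppose that $L \sqsubseteq M \sqsubseteq M'$ and that $(L/w, M'/w)$ is critical. Extend $w$ so that $M/w$ has a rank. By Lemma~\ref{lem:rank} this rank is $1$ or $n-1$, so one of $(M/w, M'/w)$ and $(L/w, M/w)$ is critical, a contradiction.

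\begin{definition}
A pair of behaviours $Q \subseteq Q'$ has \emph{position} $(i,j)$ if there is a critical pair $(L,M)$ with $L \sqsubseteq Q$, $Q' \sqsubseteq M$, $\supp(L) = \{i\}$ and $\supp(M) = P \setminus \{j\}$.
\end{definition}

\begin{lemma}
\label{lem:position}
Let $Q \subseteq Q'$ be behaviours.
\begin{enumerate}
\item[(i)] $Q \not\sqsubseteq Q'$ if and only if some $(Q/w, Q'/w)$ has a position. In particular, a pair with equal components has no position.
\item[(ii)] Let $(Q,Q')$ have position $(i,j)$. Then $i \neq j$, and $(Q/w, Q'/w)$ has position $(i \cdot w, j \cdot w)$. If $Q \sqsubseteq Q_1 \subseteq Q_1' \sqsubseteq Q'$, then $(Q_1,Q_1')$ has position $(i,j)$.
\item[(iii)] $(Q,Q')$ has at most one position.
\item[(iv)] Let $C$, $K$, $K'$ be behaviours such that $(C \fu K, C \fu K')$ has position $(0,2m)$. Then, for some $a \in B$, the pair $(K/a, K'/a)$ has a position in $\{0,1\} \times \{2m, 2m+1\}$.
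\end{enumerate}
\end{lemma}
\begin{proof}
(i) A critical pair has a position. Conversely, if a pair in $\sqsubseteq$ had a position, transitivity would put a critical pair in $\sqsubseteq$. Item (ii) follows from $L \subseteq M$ and the properties of $\sqsubseteq$ listed above.

(iii) Choose $w$ such that $Q/w$ and $Q'/w$ both have a rank, and let $(L,M)$ witness a position $(i,j)$. Both residuals lie between $L/w$ and $M/w$, so their ranks are $1$ or $n-1$. As $L \sqsubseteq Q$, the rank of $Q/w$ is $1$. As $Q' \sqsubseteq M$, the rank of $Q'/w$ is $n-1$. Hence $\supp(Q/w) = \{i \cdot w\}$ and $\supp(Q'/w) = P \setminus \{j \cdot w\}$. This determines $i$ and $j$.

(iv) For $v \in B^*$, the residual of the pair along $v$ has position $(0 \cdot v, 2m \cdot v)$. Since $m \geq 1$, this position lies in $\{0,1\} \times \{2m,2m+1\}$ and determines $\pi(v)$. Suppose that $C/v \neq \emptyset$ for all $v \in B^*$. By (R1), $C/v$ then determines the residual pair, so $C$ counts by (iii). This contradicts Lemma~\ref{lem:count}. Hence there is a shortest $v \in B^*$ with $C/v = \emptyset$. Case (R3) is excluded by (i). So by (R2) the residual pair is $(K/a, K'/a)$, where $a$ is the last letter of $v$. \qed
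\end{proof}

\begin{proposition}
\label{prop:invariant}
If $\I_k$ derives $e \leq f$, then $\sem e \fu H \sqsubseteq \sem f \fu H$ for every behaviour~$H$.
\end{proposition}
\begin{proof}
We use induction on the derivation. The axioms and transitivity are covered by the properties of $\sqsubseteq$. Multiplication on the right is absorbed into $H$. For $+_b$, it suffices to consider residual pairs along non-empty words, and each of these is a residual pair for one of the two premisses.

For multiplication on the left, we show that $K \sqsubseteq K'$ implies $C \fu K \sqsubseteq C \fu K'$. If not, the residual of the latter pair along some $w$ has a position. By extending $w$ we can make this position $(0,2)$. Case (R3) is impossible. In case (R2), a residual of $(K,K')$ has a position. In case (R1) the same follows from Lemma~\ref{lem:position}(iv), applied to $C/w$. Both contradict $K \sqsubseteq K'$.

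It remains to treat $\mathsf{fix}_k$. Let $F_i$, $F_i'$, $G_i'$ and $G_i$ be the languages of $f_i$, $t_i(\vec f)$, $t_i(\vec g)$ and $g_i$, each fused with $H$. By the induction hypothesis and the soundness of $\I_k$,
\[
F_i \sqsubseteq F_i' \subseteq G_i' \sqsubseteq G_i \qquad \text{for all } i.
\]
Suppose that $F_i \not\sqsubseteq G_i$ for some $i$, and fix $m$ with $1 \leq m \leq 2k+1$. By Lemma~\ref{lem:position}, there are an index $i$ and a non-empty word $w$ such that $(F_i/w, G_i/w)$ has position $(0,2m)$. Choose them with $w$ as short as possible. Then $(F_i'/w, G_i'/w)$ has the same position.

Let $a$ be the first letter of $w$. The term $t_{i,a}$ contains an unknown, since otherwise $F_i'/w = G_i'/w$. So $t_{i,a} = e \cdot x_j$ with $e$ productive, and
\[
(F_i'/w,\ G_i'/w) = \bigl((\sem e \fu F_j)/w,\ (\sem e \fu G_j)/w\bigr).
\]
Case (R3) is again impossible. In case (R2) this pair is the residual of $(F_j,G_j)$ along a shorter non-empty word, against the choice of $w$. So (R1) holds. By Lemma~\ref{lem:position}(iv), some $(F_j/a', G_j/a')$ with $a' \in B$ has a position in $\{0,1\} \times \{2m,2m+1\}$.

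There are at most $2k$ pairs of this form, and each has at most one position. But $m$ takes $2k+1$ values, a contradiction. \qed
\end{proof}

\subsection{The counterexample}
\begin{theorem}[Incompleteness]
\label{thm:incompl}
Let $|T| \geq 2$. For every $k$ there is a valid inequality, containing only one primitive program, that is not derivable in $\I_k$.
\end{theorem}
\begin{proof}
For $w = w_1 \cdots w_m \in A^*$, write $\widehat w$ for the guarded string $w_1 p \cdots w_m p\, \omega$. Put
\[
L := \{\widehat w : 0 \cdot w = 0\}, \qquad M := \{\widehat w : 1 \cdot w \neq 0\}.
\]
Then $L \subseteq M$, because words act injectively. Moreover $\supp(L/w) = \{0 \cdot w\}$ and $\supp(M/w) = P \setminus \{1 \cdot w\}$. So if $L$ and $M$ are behaviours, they form a critical pair, and the theorem follows from Proposition~\ref{prop:invariant} with $H = \At$.

We regard $A$ as a test. For $0 < i < n$, let $c_i$ be the letter that exchanges $i-1$ and $i$, and let $c_0$ and $c_n$ be the test $0$. Letters other than $c_i$ and $c_{i+1}$ fix $i$. Given $D \subseteq P$, let $p_i := p$ for $i \in D$ and $p_i := p \cdot A$ for $i \in P \setminus D$. Let $p_{-1}$, $p_n$ and $R_n$ be $0$, and for $i = n-1, \ldots, 0$ define
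\[
R_i := \bigl(p_{i+1} R_{i+1} +_{c_{i+1}} p_i\bigr)^{(A \overline{c_i})} \cdot (p_{i-1} +_{c_i} 1).
\]
By downward induction, $R_i$ follows a token that starts at $i$. On each letter it executes $p$ and moves the token. It stops when the token first reaches $i-1$, or when the current atom is not a letter. It fails exactly if a move that ends outside $D$ is followed by an atom that is not a letter. Hence $L = \sem{R_0\, \omega}$ for $D = \{0\}$, and $M = \sem{R_1 R_0\, \omega}$ for $D = P \setminus \{0\}$. \qed
\end{proof}

Every valid inequality has a cyclic proof~\cite{RKS24}. With Proposition~\ref{prop:strength}, we therefore obtain the answer to the question of that paper.

\begin{corollary}
\label{cor:lfp}
Let $|T| \geq 2$. Consider inequational logic with the rule $\mathsf{lfp}$, all valid equations, and all substitution instances of finitely many valid inequalities. Some inequality has a cyclic proof but is not derivable in this system.
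\end{corollary}

\section{Conclusion and future work}
Equivalence of $\gkat$ expressions has a complete well-founded system with finitely many rules, whose fixed point rule has a single unknown. For inclusion the systems $\I_k$ are jointly complete, by Proposition~\ref{prop:strength}, but none of them is complete on its own. The proofs explain the difference. Equivalent expressions share a minimal automaton, and that automaton can be solved. An inclusion relates two automata, and their product may be far from the automaton of any expression.

The main remaining question is whether C is redundant. By Theorems~\ref{thm:sound} and~\ref{thm:compl}, the congruence $\eqz$ is complete for trees exactly if it is closed under C. In that case the finite axioms of~\cite{Smolka20} are complete for languages as well. Our construction needs dead exits only to apply Lemma~\ref{lem:unique} to the overlap in Lemma~\ref{lem:glue}.

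We also leave open whether the side condition of W3 can be removed, and whether inclusion can be axiomatised by finitely many rules that do not follow from any $\I_k$.

\end{document}
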